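\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\let\eps\varepsilon
\def\leq{\leqslant}
\def\geq{\geqslant}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\begin{document}

\title{Multicolour Ramsey numbers of unbalanced trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If an affine plane of order $k-1$ exists, then the $k$-colour Ramsey number of every $n$-vertex tree is at least $(k-1)n-O(k^2)$, whereas counting edges gives an upper bound of about $kn$. We close this gap for unbalanced trees. Let $T$ have maximum degree at most $c(k)n$ and bipartition classes of sizes $t_1\leq t_2$, where $t_1$ and $t_2-t_1$ are at least $72n/k$. We prove that $R_k(T)\leq(k-1)(n-1)+1$, with equality when $k-1$ is a prime power dividing $n-1$. More generally, we find $R_k(T)$ exactly whenever an affine plane of order $k-1$ exists, and show that otherwise it is smaller than $(k-1)n$ by a linear amount.
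\end{abstract}

\maketitle

\section{Introduction}

The \emph{Ramsey number} $R_k(G)$ of a graph $G$ is the smallest $N$ for which every $k$-colouring of the edges of $K_N$ contains a monochromatic copy of $G$. Even for very sparse graphs, few of these numbers are known once $k\geq4$. The $n$-vertex path $P_n$ is the standard example. Gerencs\'er and Gy\'arf\'as~\cite{GG} determined $R_2(P_n)$, and Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi~\cite{GRSS} determined $R_3(P_n)$ for large $n$. For more colours, constructions give $R_k(P_n)\geq(k-1)n+o(n)$, and counting the edges of the densest colour gives $R_k(P_n)\leq kn$. S\'ark\"ozy~\cite{Sar} was the first to lower the coefficient $k$. Davies, Jenssen and Roberts~\cite{DJR} reduced it to $k-\frac14$, and Knierim and Su~\cite{KS} to $k-\frac12$.

The gap between $k-1$ and $k$ is not special to paths. Let $f_k(n)$ be the smallest $N$ for which every $k$-colouring of $K_N$ has a monochromatic component with at least $n$ vertices. Every $n$-vertex tree $T$ satisfies $R_k(T)\geq f_k(n)$. Gy\'arf\'as~\cite{Gya} proved that
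\begin{equation}\label{eq:Gyarfas}
f_k(n)\leq(k-1)(n-1)+1\,,
\end{equation}
and colourings built from affine planes show that this can be tight. In the other direction, the Erd\H{o}s--S\'os bound for $T$-free graphs translates into $R_k(T)\leq k(n-2)+2$. An asymptotic form of that bound for trees of sublinear maximum degree is due to Rozho\v{n}~\cite{Roz}.

The study of $R_k(T)$ goes back to Erd\H{o}s and Graham~\cite{EG}. Throughout, $t_1\leq t_2$ denote the sizes of the bipartition classes of $T$. In two colours, $R_2(T)=\max\{2t_1+t_2,2t_2\}-1$ provided $\Delta(T)\leq cn$. This was proved asymptotically by Haxell, \L uczak and Tingley~\cite{HLT} and exactly by Montgomery, Pavez-Sign\'e and Yan~\cite{MPY}. For $k\geq4$ there are exact results for stars~\cite{BR} and some star-like trees~\cite{RS,ZMZ}. We know of no published determination of $R_k(T)$ for $k\geq 4$, even an asymptotic one, for large trees of sublinear maximum degree.

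In this paper we determine $R_k(T)$ exactly, for infinitely many $k$, for all trees of small linear maximum degree whose classes are neither too close nor too far apart in size. Call an $n$-vertex tree \emph{$k$-skew} if
\[
t_1(t_2-t_1)\geq\frac{24}{k}\,n^2\,.
\]
Since $2t_1+(t_2-t_1)=n$, this holds whenever $t_1$ and $t_2-t_1$ are both at least $72n/k$.

\begin{theorem}\label{thm:main}
For every $k$ there is $c>0$ such that every $k$-skew tree $T$ with $n$ vertices and $\Delta(T)\leq cn$ satisfies
\[
R_k(T)\leq(k-1)(n-1)+1\,.
\]
Equality holds if $k-1$ is a prime power which divides $n-1$.
\end{theorem}

For example, the theorem applies to large complete binary trees for all $k\geq217$. For large $k$ it also applies to a path with $O(n/k)$ leaves attached to distinct vertices of one class. We deduce it from a more precise statement, which says that when an affine plane exists, forcing $T$ is exactly as hard as forcing a component large enough to hold it.

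\begin{theorem}\label{thm:exact}
For every $k$ there is $c>0$ such that the following holds for every $k$-skew tree $T$ with $n$ vertices and $\Delta(T)\leq cn$.
\begin{enumerate}
\item[(i)] If there is an affine plane of order $k-1$, then $R_k(T)=f_k(n)$.
\item[(ii)] If there is no such plane, then $R_k(T)\leq(k-1-c)n$.
\end{enumerate}
\end{theorem}

So for these trees the formula $R_k(T)=(k-1)n+o(n)$ is equivalent to the existence of an affine plane of order $k-1$. The corresponding statement for $f_k(n)$ is due to F\"uredi~\cite{Fur}. By the Bruck--Ryser theorem~\cite{BrR}, part~(ii) applies to every $k\equiv7\pmod 8$. Paths are balanced, so our theorems do not cover them and give no new bound on $R_k(P_n)$.

We finish with the constructions. Put $q=k-1$. An affine plane of order $q$ has $q^2$ points and $k$ parallel classes, each consisting of $q$ lines with $q$ points. Label the classes with the $k$ colours, and say that a line has the colour of its class. Given disjoint sets $V_p$ indexed by the points, write $V_\ell=\bigcup_{p\in\ell}V_p$ for each line $\ell$. Give the edges between $V_p$ and $V_{p'}$ the colour of the line $pp'$, and colour the edges inside each $V_p$ arbitrarily. We call this an \emph{affine colouring}. Each of its monochromatic components lies in some $V_\ell$, so when the plane exists
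\begin{equation}\label{eq:affine}
f_k(n)>q^2\left\lfloor\frac{n-1}{q}\right\rfloor\geq q(n-q)\,.
\end{equation}

Two other colourings explain the definition of a skew tree. Take sets $V_1,\dots,V_k$ of size $t_2-1$ and give colour $i+j\bmod k$ to the edges between $V_i$ and $V_j$, including when $i=j$. Each monochromatic component is a clique on $t_2-1$ vertices or a copy of $K_{t_2-1,t_2-1}$. Hence $R_k(T)>k(t_2-1)$, and the bound of Theorem~\ref{thm:main} fails if $t_1\leq(n-2)/k$. Secondly, the construction of Sun, Yang, Xu and Li~\cite{SYXL}, in the form described in~\cite{DJR} and with parts of size $t_1-1$, gives $R_k(T)>2(k-1)(t_1-1)$ for every $k$. Hence the bound in Theorem~\ref{thm:exact}(ii) fails for nearly balanced trees.

\section{Methods}

From now on $k$ is fixed and $q=k-1$. The constants implicit in $O(\cdot)$ may depend on $k$. As $t_1(t_2-t_1)\leq n^2/8$ and $t_1\leq n/2$, a $k$-skew tree satisfies
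\[
k\geq192\,,\qquad t_1\geq\frac{24n}{k}\,,\qquad t_2-t_1\geq\frac{48n}{k}\,.
\]

As in~\cite{Gya} and~\cite{DJR}, we compare all colours with the partition that one of them induces. Two partitions into sets of size about $n$ cover many pairs twice, and this waste accounts for the difference between $k$ and $k-1$. For paths the comparison is hindered by complete bipartite graphs with one side of size just under $n/2$, which are almost as dense as disjoint copies of $K_n$. Our main lemma shows that a skew tree has no such competitors: every departure from disjoint copies of $K_n$ is paid for at a definite rate.

Let $\mathcal K$ be a family of disjoint sets of vertices of a graph $G$. We write $e(G;\mathcal K)$ for the number of edges which do not lie inside a member of $\mathcal K$. We write $s(v)$ for the size of the member containing $v$, with $s(v)=0$ if there is none.

\begin{lemma}\label{lem:structure}
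For every $\eta>0$ there is $c>0$ with the following property. Let $T$ be a $k$-skew tree with $n$ vertices and $\Delta(T)\leq cn$, and let $G$ be a $T$-free graph on $N$ vertices, where $n\leq N\leq kn$. Then there is a family $\mathcal K$ of disjoint subsets of $V(G)$, each of size at most $n$, such that
\[
2e(G;\mathcal K)\leq\left(1-\frac3k\right)\sum_{v\in V(G)}\bigl(n-s(v)\bigr)+\eta n^2\,.
\]
\end{lemma}

We postpone the proof to Section~\ref{sec:free}. In Section~\ref{sec:planes} we show that a departure from disjoint copies of $K_n$ saves less waste than it costs. This leads to the next theorem. Given a $k$-colouring, an affine plane and a partition $(V_p)$ of the vertices, call an edge between distinct parts $V_p$ and $V_{p'}$ \emph{wrong} if its colour is not that of the line $pp'$.

\begin{theorem}\label{thm:stability}
Consider a sequence of $k$-skew trees $T$ with $n\to\infty$ vertices and $\Delta(T)=o(n)$, together with $k$-colourings of $K_N$ containing no monochromatic $T$, where $N=qn+o(n)$. For large $n$ there are an affine plane of order $q$, a labelling of its parallel classes by the colours, and a partition $(V_p)$ of $V(K_N)$, such that $|V_p|=n/q+o(n)$ for all $p$ and every vertex meets $o(n)$ wrong edges.
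\end{theorem}

Theorem~\ref{thm:exact} is derived from Theorem~\ref{thm:stability} in Section~\ref{sec:exact}. Theorem~\ref{thm:main} then follows from~\eqref{eq:Gyarfas} and~\eqref{eq:affine}. Indeed, after decreasing $c$, the condition $\Delta(T)\leq cn$ makes $n$ so large that the bound in~(ii) is less than $q(n-1)$.

\section{Affine planes}\label{sec:planes}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Apply Lemma~\ref{lem:structure} to each colour $i$, obtaining a family $\mathcal K_i$ with size function $s_i$. Since $\Delta(T)=o(n)$, we may take $\eta=o(1)$. Let $P_i$ be the set of ordered pairs $(u,v)$, with $u=v$ allowed, which lie in a common member of $\mathcal K_i$. Define $\delta_i\in[0,1]$ by
\[
|P_i|=\sum_v s_i(v)=(1-\delta_i)nN\,.
\]
The number of ordered pairs outside $P_i$ which form an edge of colour $i$ is at most
\begin{equation}\label{eq:outside}
\left(1-\frac3k\right)\delta_i nN+o(n^2)\,.
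\end{equation}
We begin by bounding the overlap between two colours.

\begin{claim}\label{cl:overlap}
For $i\neq j$ we have $|P_i\cap P_j|\geq\bigl(1-\frac54(\delta_i+\delta_j)\bigr)n^2$.
\end{claim}

\begin{claimproof}
We may assume that $\delta_i+\delta_j\leq1$, so that $\delta_i\delta_j\leq\frac14(\delta_i+\delta_j)$. For $K\in\mathcal K_i$ and $K'\in\mathcal K_j$, use $x^2\geq2xy-y^2$ with $x=|K\cap K'|$ and $y=|K||K'|/N$. Summing over $K$ and $K'$ gives
\[
|P_i\cap P_j|=\sum_{K,K'}|K\cap K'|^2\geq\frac2N\sum_v s_i(v)s_j(v)-\frac{|P_i||P_j|}{N^2}\,.
\]
As $s_i(v),s_j(v)\leq n$, we have $s_i(v)s_j(v)\geq n(s_i(v)+s_j(v)-n)$. So the right-hand side is at least
\[
2(1-\delta_i-\delta_j)n^2-(1-\delta_i)(1-\delta_j)n^2=(1-\delta_i-\delta_j-\delta_i\delta_j)n^2\,.\qedhere
\]
\end{claimproof}

\begin{claim}\label{cl:delta}
We have $\delta_i=o(1)$ for every $i$.
\end{claim}

\begin{claimproof}
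Suppose $\delta_1$ is the smallest of the $\delta_i$, and let $D=\sum_i\delta_i$. Then $\sum_{i\geq2}(\delta_1+\delta_i)\leq2D$, so Claim~\ref{cl:overlap} gives
\[
\Bigl|\bigcup_iP_i\Bigr|\leq\sum_i|P_i|-\sum_{i\geq2}|P_1\cap P_i|\leq\left(kq-qD-q+\frac52D+o(1)\right)n^2\,.
\]
By~\eqref{eq:outside}, at most $(1-3/k)qDn^2+o(n^2)$ pairs lie in no $P_i$. There are $N^2=q^2n^2+o(n^2)$ pairs in all, and $kq-q=q^2$. Therefore
\[
\left(\frac{3q}{k}-\frac52\right)D\leq o(1)\,,
\]
and the coefficient of $D$ is positive.
\end{claimproof}

By Claim~\ref{cl:delta}, all but $o(n)$ vertices lie in members of $\mathcal K_i$ of size $n-o(n)$. There must be exactly $q$ such members. We call them the \emph{lines} of colour $i$ and discard the other members, which changes $P_i$ by $o(n^2)$ pairs. Now $|P_i|=qn^2+o(n^2)$, and only $o(n^2)$ edges of colour $i$ lie outside $P_i$.

\begin{claim}\label{cl:plane}
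There are $q^2$ disjoint sets $U_p$, each of size $n/q+o(n)$ and contained in one line of each colour. With these sets as points, the lines form an affine plane of order $q$.
\end{claim}

\begin{claimproof}
For an ordered pair $\pi$, let $\mu(\pi)$ be the number of $P_i$ containing it. All but $o(n^2)$ pairs have $\mu(\pi)\geq1$, so
\[
\sum_{\pi:\,\mu(\pi)\geq1}(\mu(\pi)-1)=(kq-q^2)n^2+o(n^2)=qn^2+o(n^2)\,.
\]
For $i\neq j$, the $q^2$ intersections of a line of colour $i$ with a line of colour $j$ have total size $qn+o(n)$. By the Cauchy--Schwarz inequality $|P_i\cap P_j|\geq n^2-o(n^2)$. So for each $i$,
\[
\sum_{\pi\in P_i}(\mu(\pi)-1)=\sum_{j\neq i}|P_i\cap P_j|\geq qn^2-o(n^2)\,.
\]
Comparing the two displays yields two facts. First, the Cauchy--Schwarz inequality is asymptotically tight, so any two lines of different colours share $n/q+o(n)$ vertices. Second, for every $i$, all but $o(n^2)$ of the pairs with $\mu(\pi)\geq2$ belong to $P_i$.

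Let $X$ be the intersection of a line of colour $1$ and a line of colour $2$. By the second fact, for each $i$ almost all pairs in $X$ belong to $P_i$. Hence all but $o(n)$ vertices of $X$ lie in a single line of colour $i$. Deleting the exceptional vertices for every $i$ turns the $q^2$ sets $X$ into the sets $U_p$.

Each $U_p$ is contained in or disjoint from each line. Comparing sizes, every line contains exactly $q$ points, and two lines of different colours share exactly one. So two points lie on at most one common line. They lie on exactly one because $kq\binom q2=\binom{q^2}2$.
\end{claimproof}

Only $o(n^2)$ edges between the sets $U_p$ are wrong. After removing $o(n)$ vertices from these sets, we may assume that each remaining vertex meets $o(n)$ such edges. For a line $\ell$, the graph on $U_\ell=\bigcup_{p\in\ell}U_p$ in the colour of $\ell$ then has minimum degree $(1-1/q-o(1))n>2n/3$.

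It remains to place the set $W$ of the $o(n)$ vertices outside $\bigcup_pU_p$. Say that $w\in W$ \emph{sees} $\ell$ if it sends at least $\Delta(T)$ edges of the colour of $\ell$ to $U_\ell$.

\begin{claim}\label{cl:see}
For each $w\in W$, the lines seen by $w$ are precisely the lines through some point.
\end{claim}

\begin{claimproof}
Suppose $w$ sees two lines $\ell,\ell'$ of the same colour. Choose a vertex $z$ of $T$ such that each component of $T-z$ has at most $n/2$ vertices. These components can be split into two groups with at most $2n/3$ vertices each. Map $z$ to $w$, and map its neighbours to neighbours of $w$ in that colour, using $U_\ell$ for one group and $U_{\ell'}$ for the other. This extends greedily to a monochromatic copy of $T$, a contradiction. Thus $w$ sees at most one line of each colour.

For every point $p$, some colour appears on at least $|U_p|/k\geq\Delta(T)$ edges from $w$ to $U_p$. So the lines seen by $w$ cover the plane. Fix one of them, $\ell$. There are at most $q$ others, and each covers $q-1$ of the $q^2-q$ points off $\ell$. Hence there are exactly $q$ others, and no two of them meet off $\ell$. Any two of them do meet, so they all cross $\ell$ at the same point.
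\end{claimproof}

Add each $w\in W$ to the set $U_p$ given by Claim~\ref{cl:see}, and call the resulting sets $V_p$. A wrong edge of colour $i$ from $w$ to $U_{p'}$ ends in the line of colour $i$ through $p'$. That line misses $p$, so $w$ does not see it. Hence $w$ meets at most $kq\Delta(T)+|W|=o(n)$ wrong edges. Every other vertex gains at most $|W|$ wrong edges.
\end{proof}

\section{Exact values}\label{sec:exact}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
If no $c$ works, there is a sequence of counterexamples with $n\to\infty$ and $\Delta(T)=o(n)$. In case~(ii) they give colourings of $K_N$ with $N=qn-o(n)$ and no monochromatic $T$. Theorem~\ref{thm:stability} then produces an affine plane of order $q$, a contradiction.

In case~(i) we obtain colourings of $K_N$ with $N=f_k(n)$ and no monochromatic $T$. By~\eqref{eq:Gyarfas} and~\eqref{eq:affine}, Theorem~\ref{thm:stability} applies. Take the partition $(V_p)$ that it provides, and let $x=o(n)$ be the largest number of wrong edges at a vertex.

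Recolouring the wrong edges would give an affine colouring of $K_N$. So by the definition of $f_k(n)$, the largest of the sets $V_\ell$ has size $n+J$ for some $J\geq0$. The $q$ lines of one colour partition the vertex set, so~\eqref{eq:affine} shows that every line satisfies
\begin{equation}\label{eq:smallline}
|V_\ell|\geq N-(q-1)(n+J)\geq n-k^2(J+1)\,.
\end{equation}
We shall embed almost all of $T$ in a single line, using the next claim.

\begin{claim}\label{cl:line}
Let $T'$ be a subtree of $T$ with $n-o(n)$ vertices. Let $\ell$ be a line such that $|V_\ell|\geq v(T')$ and
\[
|V_\ell|-v(T')+1\geq\frac{x}{2k^4}\,.
\]
Then for any $z\in V(T')$ and $v\in V_\ell$, there is a copy of $T'$ in $V_\ell$, in the colour of $\ell$, with $z$ mapped to $v$.
\end{claim}

\begin{claimproof}
Adjacency here refers to the colour of $\ell$. Counting the edges at the larger class shows that $T$ has at least $t_2-t_1\geq48n/k$ leaves. Let $\Lambda$ be a set of $h=\lceil40n/k\rceil$ of these leaves, lying in $T'$ and different from $z$. For $w\in V_\ell$, let $S_w$ be the set of vertices of $V_\ell$ joined to $w$ by a wrong edge. If $w\in V_p$, then all its non-neighbours in $V_\ell$ lie in $V_p\cup S_w$, and
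\[
|V_p|+|S_w|\leq n/q+o(n)\leq h/30\,.
\]

Root $T'$ at $z$ and map $z$ to $v$. Embed the rest of $T'-\Lambda$ one vertex at a time, sending each vertex to a uniformly random unused neighbour in $V_\ell$ of the image of its parent. At least $h$ vertices are unused at all times, so each step has at least $h/2$ choices.

Let $\lambda_t$ be the number of children of $t$ in $\Lambda$, so that $\lambda_t\leq\Delta(T)$ and $\sum_t\lambda_t=h$. For a fixed set $S\subseteq V_\ell$ with $|S|\leq h/30$, let $\sigma(S)$ be the sum of $\lambda_t$ over all $t\neq z$ which are mapped into $S$. Whatever the history, each such $t$ lands in $S$ with probability at most $2|S|/h$. So $\sigma(S)$ is stochastically dominated by a sum of independent random variables with mean at most $2|S|\leq h/15$ and variance at most $2|S|\Delta(T)$. By Chebyshev's inequality,
\[
\mathbb P\bigl(\sigma(S)\geq h/5\bigr)=O\bigl(|S|\Delta(T)/n^2\bigr)\,.
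\]

It follows that with probability $1-o(1)$ we have $\sigma(V_p)<h/5$ for all $p\in\ell$. Call $w$ \emph{bad} if $\sigma(S_w)\geq h/5$. If $x=0$ there are no bad vertices. Otherwise their expected number is $o(x)$, so with probability $1-o(1)$ there are fewer than $x/(2k^4)$ of them. We may therefore fix an outcome in which $\sigma(V_p)<h/5$ for all $p\in\ell$ and at most $|V_\ell|-v(T')$ vertices are bad.

Exactly $|V_\ell|-v(T')+h$ vertices are unused, so we can choose a set $L$ of $h$ unused vertices which are not bad. Join a leaf in $\Lambda$ to a vertex $w\in L$ if the image of its parent is adjacent to $w$. Every leaf is joined to at least $h-h/30$ vertices, and every $w\in L$ to at least $h-2h/5-\Delta(T)\geq h/2$ leaves. By Hall's theorem there is a perfect matching, which completes the embedding.
\end{claimproof}

If $x\leq2k^4(J+1)$, then Claim~\ref{cl:line} gives a monochromatic copy of $T$ in the largest line. So suppose $x>2k^4(J+1)$, and let $v$ be a vertex meeting $x$ wrong edges. There are fewer than $k^2$ lines. Hence there is a line $\ell'$, with $v\notin V_{\ell'}$, such that $v$ sends at least $y=\lceil x/k^2\rceil$ edges of the colour of $\ell'$ to $V_{\ell'}$. Let $\ell$ be the line of that colour with $v\in V_\ell$.

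Root $T$, and let $z$ be a deepest vertex with at least $y$ proper descendants. The subtree below any child of $z$ has at most $y$ vertices. So we can choose at most $y$ of these subtrees with total size between $y$ and $2y$. Let $T'$ be the tree left when they are removed. By~\eqref{eq:smallline},
\[
|V_\ell|-v(T')\geq y-k^2(J+1)\geq\frac{x}{2k^2}\,.
\]
Claim~\ref{cl:line} now embeds $T'$ in $V_\ell$ with $z$ mapped to $v$. Map the roots of the removed subtrees to neighbours of $v$ in $V_{\ell'}$, and embed their other $o(n)$ vertices greedily in $V_{\ell'}$. This gives a monochromatic copy of $T$, the final contradiction.
\end{proof}

\section{Tree-free graphs}\label{sec:free}

This section proves Lemma~\ref{lem:structure}. We pass to a reduced graph, as in the connected matching method of \L uczak~\cite{Luc}. Cutting a tree into a few seeds and many small shrubs, and placing the seeds in two adjacent clusters, is an approach due to Ajtai, Koml\'os, Simonovits and Szemer\'edi; see~\cite{HP}. Distributing the shrubs in the ratio $t_1:t_2$ follows~\cite{HLT,KPR,Roz}. We give full proofs of what we need.

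Let $A$ and $B$ be the classes of $T$, and write $|A|=t_1=an$ and $|B|=t_2=bn$. Choose constants
\[
0<c\ll1/r_0\ll\eps\ll\xi\ll\eta,\,1/k\,.
\]
Note that $n\geq1/c$. Szemer\'edi's regularity lemma~\cite{Sze} gives a partition $V_0,V_1,\dots,V_r$ of $V(G)$ with $1/\eps\leq r\leq r_0$, $|V_0|\leq\eps N$ and $|V_1|=\dots=|V_r|=M$, in which all but $\eps r^2$ pairs of clusters are $\eps$-regular. Let $R$ be the graph on $\{1,\dots,r\}$ whose edges are the $\eps$-regular pairs of density at least $\xi$. We use the following standard consequence of regularity.

\smallskip
\noindent$(*)$ \emph{If $xy\in E(R)$ and $S\subseteq V_y$ has $|S|\geq\eps M$, then all but at most $\eps M$ vertices of $V_x$ have at least $\xi|S|/2$ neighbours in $S$.}
\smallskip

Put $m=\lceil(1+6\xi)n/M\rceil$. We have $n/(2r)\leq M\leq\xi n$ and $r\leq km$.

Let $uv$ be an edge of $R$. A \emph{$(u,v)$-arc} is an ordered pair $(x,y)$ with $xy\in E(R)$ such that $y\in N(u)$ or $x\in N(v)$. A \emph{$(u,v)$-packing} is a non-negative function $\omega$ on the $(u,v)$-arcs such that
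\[
a\sum_y\omega(z,y)+b\sum_x\omega(x,z)\leq1\qquad\text{for every }z\in V(R)\,.
\]
Its \emph{weight} is the sum of its values.

\begin{lemma}\label{lem:embed}
For every edge $uv$ of $R$, every $(u,v)$-packing has weight less than $m$.
\end{lemma}

\begin{proof}
Given a $(u,v)$-packing $\omega$ of weight at least $m$, we embed $T$ in $G$ in four steps.

\smallskip
\emph{Cutting the tree.} Let $g=\lfloor n/r^4\rfloor$ and root $T$. Repeatedly mark a deepest vertex whose remaining subtree has more than $g$ vertices, and remove that subtree. This gives a non-empty set $Z_0$ of at most $n/g$ vertices such that each component of $T-Z_0$ has at most $g$ vertices. Let $T_0$ be the smallest subtree containing $Z_0$. Add to $Z_0$ the vertices of degree at least $3$ in $T_0$, and then add each remaining vertex which has two neighbours in the set so obtained.

Call the vertices of the resulting set $Z$ \emph{seeds}, and the components of $T-Z$ \emph{shrubs}. Then $|Z|\leq4n/g\leq8r^4$. Each shrub sends at most two edges to $Z$, and no vertex of a shrub is adjacent to two seeds.

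\smallskip
\emph{Placing the seeds.} In each cluster $V_x$ reserve a set $Q_x$ of size $\lceil\xi M\rceil$. Call a vertex \emph{typical} for $x$ if it has at least $\xi^2M/2$ neighbours in $Q_x$. By $(*)$, all but $2\sqrt\eps M$ vertices of $V_u$ are typical for $v$ and for all but at most $\sqrt\eps r$ members of $N(u)$. The same holds with $u$ and $v$ exchanged. At least $\xi M^2/2$ edges join such vertices of $V_u$ to such vertices of $V_v$.

Classify these vertices by the set of clusters for which they are typical. Some class in $V_u$ and some class in $V_v$ are joined by at least $\xi M^2/(2\cdot4^r)$ edges. Since $n$ is large in terms of $r_0$, the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST} gives a copy of $K_{|Z|,|Z|}$ between these two classes. Use it to embed $Z\cap A$ in $V_u$ and $Z\cap B$ in $V_v$.

There is then a set $F$ of at most $2\sqrt\eps r$ clusters with the following property. The images of $Z\cap A$ are typical for $v$ and for all of $N(u)\setminus F$. The images of $Z\cap B$ are typical for $u$ and for all of $N(v)\setminus F$.

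\smallskip
\emph{Distributing the shrubs.} The arcs meeting any one cluster have total weight at most $1/a\leq k$. So after discarding the arcs which meet $F$, the remaining weight $\Omega$ is at least $m-2\sqrt\eps rk\geq(1-\xi)m$. Assign each shrub independently to a remaining arc, choosing $(x,y)$ with probability $\omega(x,y)/\Omega$. If a shrub is assigned to $(x,y)$, charge its vertices in $A$ to $x$ and its vertices in $B$ to $y$.

The charge on a given cluster has mean at most $n/\Omega\leq(1-4\xi)M$ and variance at most $gn$. By Chebyshev's inequality it exceeds $(1-3\xi)M$ with probability at most $4/(\xi r)^2<1/r$. Fix an assignment in which no charge exceeds $(1-3\xi)M$.

\smallskip
\emph{Embedding the shrubs.} We embed the shrubs one after another. Consider a shrub assigned to $(x,y)$. Let $(x',y')=(u,y)$ if $y\in N(u)$, and let $(x',y')=(x,v)$ otherwise. In either case each of $x,x'$ is adjacent in $R$ to each of $y,y'$. Moreover the images of $Z\cap A$ are typical for $y'$, and those of $Z\cap B$ are typical for $x'$.

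Before embedding the shrub, give each of its vertices $t$ a \emph{target set} of currently unused vertices, as follows.
\begin{itemize}
\item If $t$ is adjacent to no seed, take the unused part of $V_x\setminus Q_x$ when $t\in A$, and the unused part of $V_y\setminus Q_y$ when $t\in B$.
\item If $t$ is adjacent to a seed, take the unused neighbours of that seed's image in $Q_{x'}$ when $t\in A$, and in $Q_{y'}$ when $t\in B$.
\end{itemize}
Sets of the first kind have size at least $\xi M$, by the bound on the charges. The reserved sets receive only seeds and their neighbours, of which there are at most $|Z|(\Delta(T)+1)\leq\xi^2M/4$. So sets of the second kind have size at least $\xi^2M/4$. The shrub has at most four distinct target sets.

Embed the shrub from its top vertex downwards. Map each vertex $t$ to an unused vertex of its target set, adjacent to the image of its parent if the parent lies in the shrub. We also require the image of $t$ to have at least $\xi|S|/2$ neighbours in the target set $S$ of each child of $t$ in the shrub. By $(*)$ the number of choices is always at least $\xi^3M/8-4\eps M-g>0$. Hence $G$ contains $T$, a contradiction.
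\end{proof}

The next lemma is an exact version of Lemma~\ref{lem:structure} for the reduced graph. It is here that we use the difference between $a$ and $b$. Packings in an arbitrary graph are defined as above.

\begin{lemma}\label{lem:reduced}
Let $R$ be a graph in which, for every edge $uv$, every $(u,v)$-packing has weight less than $m$. Then there is a family $\mathcal H$ of disjoint subsets of $V(R)$, each of size at most $m$, such that
\[
2e(R;\mathcal H)\leq\left(1-\frac3k\right)\sum_{x\in V(R)}\bigl(m-s(x)\bigr)\,.
\]
\end{lemma}

\begin{proof}
Put $\kappa=6/k$ and $\gamma=\frac12(1-\kappa/2)$. Since $T$ is $k$-skew, $\kappa\leq a(b-a)/4\leq1/32$. It follows that
\begin{equation}\label{eq:constants}
\gamma-3\kappa\geq\frac13\qquad\text{and}\qquad1-\frac a\gamma\geq b-a-\frac\kappa2\geq\frac34(b-a)\geq\frac{3\kappa}{a}\,.
\end{equation}
The hypothesis passes to subgraphs. So a vertex of degree at most $\gamma m$ can be deleted and left out of every member of $\mathcal H$. By induction we may assume that all degrees exceed $\gamma m$.

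Call a vertex \emph{high} if its degree exceeds $(1-\kappa)m$, and \emph{low} otherwise. For a high vertex $u$, let
\[
K(u)=N(u)\cup\bigl\{x:|N(x)\cap N(u)|\geq m/3\bigr\}\,.
\]

\begin{claim}\label{cl:dual}
If $u$ is high and $v\in N(u)$, then $|K(u)\cup N(v)|<m$.
\end{claim}

\begin{claimproof}
By linear programming duality there is a function $\psi\geq0$ on $V(R)$ with $\sum_x\psi(x)<m$ and
\begin{equation}\label{eq:dual}
a\psi(x)+b\psi(y)\geq1\qquad\text{for every $(u,v)$-arc }(x,y)\,.
\end{equation}
Suppose the claim is false. Choose $X\subseteq K(u)\cup N(v)$ of size $m$ such that $Y=X\cap N(u)$ is as large as possible. Then $|X\setminus Y|\leq\kappa m$. Each vertex of $Y$ is the head of at least $\gamma m$ arcs, and each vertex of $X\setminus Y$ is the tail of at least $m/3$ arcs.

Let $w_0$ and $w_1$ be the maximum of $\max\{1-\psi(x),0\}$ over $Y$ and over $X$ respectively, so that $0\leq w_0\leq w_1\leq1$. Define $\psi_0$ to be $1-w_0$ on $Y$, to be $1-w_1$ on $X\setminus Y$, and to be $0$ elsewhere. Then $\psi_0\leq\psi$ and $\psi_0\leq1-w_0$ everywhere. The total excess $E=\sum_x(\psi(x)-\psi_0(x))$ satisfies
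\begin{equation}\label{eq:excess}
E<mw_0+\kappa m(w_1-w_0)\,.
\end{equation}

If $w_0>0$, take $y\in Y$ with $\psi(y)=1-w_0$. By~\eqref{eq:dual}, every arc $(x,y)$ has $\psi(x)\geq1+bw_0/a$, and so $\psi(x)-\psi_0(x)\geq w_0/a$. Hence
\[
E\geq\gamma mw_0/a\,,
\]
and this also holds when $w_0=0$. Since $\gamma>a$, inequality~\eqref{eq:excess} forces $w_1>w_0$. So some $x\in X\setminus Y$ has $\psi(x)=1-w_1$. Every arc $(x,y)$ then has $\psi(y)\geq1+aw_1$, and hence
\[
E\geq amw_1/3\,.
\]
Average the two lower bounds with weights $a/\gamma$ and $1-a/\gamma$. By~\eqref{eq:constants} this gives $E\geq mw_0+\kappa mw_1$, contradicting~\eqref{eq:excess}.
\end{claimproof}

In particular, every high vertex $u$ and every $v\in N(u)$ satisfy
\begin{equation}\label{eq:close}
|K(u)\setminus N(u)|<\kappa m\qquad\text{and}\qquad|N(v)\setminus N(u)|<\kappa m\,.
\end{equation}
Also every degree is less than $m$, because every high vertex $u$ has $N(u)\subseteq K(u)$. Let $\mathcal H$ consist of the vertex sets of the components of the subgraph induced by the high vertices.

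\begin{claim}\label{cl:component}
Each $H\in\mathcal H$ together with all its neighbours has fewer than $m$ vertices.
\end{claim}

\begin{claimproof}
Fix $u\in H$, and note that $u\in K(u)$. By Claim~\ref{cl:dual} it suffices to prove that $N(u')\subseteq K(u)$ for all $u'\in H$. This holds for $u'=u$. Suppose it holds for $u'$, and let $u''$ be a high neighbour of $u'$. By~\eqref{eq:close},
\[
|N(u'')\setminus N(u)|\leq|N(u'')\setminus N(u')|+|K(u)\setminus N(u)|<2\kappa m\,.
\]
By~\eqref{eq:close} again, each $x\in N(u'')$ has more than $(\gamma-\kappa)m$ neighbours in $N(u'')$. So it has at least $(\gamma-3\kappa)m\geq m/3$ neighbours in $N(u)$. Hence $N(u'')\subseteq K(u)$, and the claim follows by the connectivity of $H$.
\end{claimproof}

Let $L$ be the set of low vertices and let $e^*$ be the number of edges between high and low vertices. Claim~\ref{cl:component} gives $e^*\leq\sum_{x\notin L}(m-s(x))$, and the bound on the degrees gives $e^*\leq m|L|$. Averaging these with weights $1-\kappa/2$ and $\kappa/2$, we obtain
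\[
2e(R;\mathcal H)=e^*+\sum_{x\in L}d(x)\leq\left(1-\frac\kappa2\right)\sum_{x\notin L}\bigl(m-s(x)\bigr)+\frac\kappa2m|L|+(1-\kappa)m|L|\,.
\]
This is the required inequality, since $s(x)=0$ on $L$ and $\kappa/2=3/k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
By Lemma~\ref{lem:embed} we may apply Lemma~\ref{lem:reduced} to the reduced graph $R$. Note that $n\leq mM\leq(1+7\xi)n$. For each $H\in\mathcal H$, choose a subset of $\bigcup_{x\in H}V_x$ of size $\lfloor n|H|/m\rfloor\leq n$, and let $\mathcal K$ be the family of these subsets. At most $7\xi N+r$ vertices are dropped in this way.

Only $O(\xi n^2)$ edges of $G$ meet $V_0$ or a dropped vertex, lie inside a cluster, or lie in a pair which is not an edge of $R$. Hence
\[
2e(G;\mathcal K)\leq2M^2e(R;\mathcal H)+O(\xi n^2)\leq\left(1-\frac3k\right)\sum_{x\in V(R)}M^2\bigl(m-s(x)\bigr)+O(\xi n^2)\,.
\]
For $v\in V_x$ we have $s(v)\leq ns(x)/m$, and so $M(m-s(x))\leq(1+7\xi)(n-s(v))$. Summing over $v$ gives the lemma, provided $\xi$ is small enough in terms of $\eta$ and $k$.
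\end{proof}

\end{document}
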